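\documentclass{DISproc}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Dynamical parton distributions and $\alpha_s$ without an input parametrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The determination of the strong coupling and the parton distributions from deep-inelastic data is studied with completely free inputs, in fixed-order massless QCD. Without positivity, arbitrary data below a large-$x$ cut, at finitely many scales, can be fitted to any accuracy with any $\alpha_s$, gluon and strange sea. Exact data on an arbitrarily small kinematic region nevertheless fix all three uniquely, even with free higher-twist terms, and positivity of the input makes this determination stable. An explicit two-sided bound on $\alpha_s$ is also derived. The results are analytic; no new fit is presented.
\end{abstract}

In the \emph{dynamical} approach the parton distributions of the nucleon are obtained by QCD evolution from nonnegative inputs at a scale $Q_0^2<1$~GeV$^2$ \cite{GRV}, whereas ``standard'' analyses start from a higher scale. In both cases the inputs are given a functional form, and $\alpha_s$ is fitted together with its parameters. What the data determine is therefore mixed with what the ansatz imposes.

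Jimenez-Delgado \cite{JD} examined this dependence by comparing individual fits. At NNLO he reported $\alpha_s(M_Z^2)=0.1124\pm0.0020$ in the dynamical case and $0.1158\pm0.0035$ in the standard one. In a preliminary update, lowering the $Q^2$ cut from 9 to 4~GeV$^2$ moved the result from 0.113--0.114 to 0.1176, which pointed to higher twists. He also found that a larger strange input is compensated by a smaller light sea. The input-scale dependence was studied further in \cite{role}. It survived the inclusion of higher twists in JR14 \cite{JR14}, where the two values are $0.1136\pm0.0004$ and $0.1162\pm0.0006$.

Since then the comparisons have become much more extensive. CT25 tried 287 alternative parametrizations and found variations of about 0.0005 \cite{CT25}, while NNPDF uses neural networks and closure tests \cite{NNPDF}. Such studies sample the possible inputs, but do not cover all of them. Truncated moments \cite{trunc} and direct inversions of the evolution equations \cite{direct} avoid a parton ansatz, but need the structure function up to $x=1$, a region which the $W^2$ cut removes. H\"anninen \cite{Han} has recently formulated the analysis as a linear inverse problem with known $\alpha_s$, leaving the uniqueness of its solution open.

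Here we obtain statements valid for \emph{all} inputs, with $\alpha_s$ unknown and the large-$x$ region unmeasured. We first show that unconstrained fits carry no information. We then prove uniqueness for $\alpha_s$ with free normalizations and higher twists, and for the strange and gluon inputs. Finally we show that positivity turns uniqueness into stability. To our knowledge these results are new. The duality argument for the first is borrowed from the theory of the fractional Laplacian \cite{Runge}, and the lemma below is an analogue of the ``entanglement principle'' of that theory \cite{ent}, with a different proof.

We work at N$^n$LO with three massless flavors and $\mu_R=\mu_F=Q$. With $a=\alpha_s/4\pi$ and $L=\ln Q^2$, the equations
\begin{equation}
\frac{da}{dL}=-\beta(a)=-\sum_{k=0}^n\beta_k a^{k+2},\qquad
\frac{dE}{dL}=\sum_{k=0}^n a^{k+1}P^{(k)}(N)\,E,\qquad E(L_0)=1
\label{rge}
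\end{equation}
are solved exactly. Here $\beta_k>0$, and all scales lie above the Landau pole. We abbreviate $\alpha=\alpha_s(M_Z^2)$. Let $q^+=q+\bar q$, $T_3=u^+-d^+$, $T_8=u^++d^+-2s^+$ and $\Sigma=u^++d^++s^+$. In terms of $y=\ln(1/x)$, Mellin moments are Laplace transforms and Mellin convolutions are ordinary convolutions, denoted by $*$. The leading-twist part of $F\equiv F_2/x$ is
\begin{equation}
F=b*f,\qquad b(N,a)=c(N,a)E(N,a),\qquad f=(T,\Sigma,g)^t .
\label{model}
\end{equation}
The input $f$ is taken at $Q_0^2$, with $T=\pm T_3/6+T_8/18$ for the proton and neutron. The row $c=(1,\frac29,0)+O(a)$ of coefficient functions is a polynomial in $a$. The nonsinglet component of $b$ is called $A$. Data are given only in a window $\mathcal W=(y_1,y_2)$ with $y_1>0$, that is, for $x_{\min}<x<x_{\max}<1$.

Besides the LO kernels, we use two known properties. They hold for the complete expressions through NNLO \cite{MVV,Blu}, and the theorems apply at every order at which they hold.
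\begin{itemize}
\item[(P1)] $P^{(k)}(N)$ and $c(N,a)$ are meromorphic in $N$, with poles only at integers $N\le1$. In the sector $S=\{|\arg(N-2)|\le3\pi/4\}$ the $P^{(k)}$ grow at most like $\ln|N|$, and $c$ at most like a power. Its nonsinglet entry does not vanish identically in $N$.
\item[(P2)] For $N\to0$, $P^{(k)}_{\rm ns}=\kappa_kN^{-2k-1}(1+O(N))$ with $\kappa_k>0$. Explicitly, $\kappa_k=2C_F$, $4C_F^2$, $16C_F^3$, $80C_F^4$ for $k=0,\dots,3$ \cite{DL}.
\end{itemize}
Let $\mathcal B$ be the ring of functions which are holomorphic away from the integers $N\le1$ and polynomially bounded in $S$. By (P1) and Gronwall's inequality, the entries of $E^{\pm1}$ and $b$ belong to $\mathcal B$. This remains true, with locally uniform bounds, when $a$ is continued to small complex values $a\neq0$.

Each $B\in\mathcal B$ is the transform of a distribution $B(y)$ supported in $y\ge0$. For $y>0$ the inversion contour can be bent onto the boundary of $S$, where the integral converges for $|\arg y|<\pi/4$. Thus $B(y)$ is \emph{real analytic} for $y>0$, and $B*u$ is analytic to the right of the support of any compactly supported $u$.

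We call $B_1,\dots,B_r\in\mathcal B$ \emph{separated} if, along some ray ending at a point $N_0$,
\[
\ln|B_i(N)|=|N-N_0|^{-p}\,(\sigma_i+o(1)),\qquad p>0,
\]
with pairwise different rates $\sigma_i$. Unless restricted explicitly, inputs and all other functions on which $\mathcal B$ acts are arbitrary distributions supported in $y\ge0$. The choice of $Q_0$ is then immaterial.

\medskip\noindent{\bf Lemma.} {\it Let $B_1,\dots,B_r$ be separated.
\begin{itemize}
\item[(i)] If the $u_i$ have compact support and $\sum B_i*u_i=0$, then all $u_i=0$.
\item[(ii)] If the $h_i$ vanish in $\mathcal W$ and $\sum B_i*h_i=0$ for $y<y_2$, then all $h_i$ vanish for $y<y_2$.
\item[(iii)] For any nonzero $B\in\mathcal B$, if $B*h=0$ for $y<y_2$, then $h=0$ for $y<y_2$.
\end{itemize}}

\noindent{\it Proof.} (i) The transforms $u_i(N)$ are entire, so $\sum B_i(N)u_i(N)=0$ holds along the ray. A nonzero $u_i(N)$ behaves there like a power of $N-N_0$. Among the nonzero terms, the one with the largest rate could not be cancelled.

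(ii) Split $h_i=u_i+v_i$, with supports in $[0,y_1]$ and $[y_2,\infty)$. The $v_i$ do not contribute for $y<y_2$. Hence $\sum B_i*u_i$ vanishes for $y<y_2$. Being analytic for $y>y_1$, it vanishes everywhere, and (i) applies.

(iii) By analyticity the support of $B(y)$ begins at $0$. Titchmarsh's theorem \cite{Hor} states that the lower ends of the supports add under convolution.\hfill$\square$

\medskip
Consider now scales $Q_0<Q_1<\dots<Q_m$, and let $A_j$ be the value of $A$ at $Q_j$. From (\ref{rge}) and (P2), for $N\to0^+$,
\begin{equation}
\ln|A_j(N)|=\kappa_nN^{-2n-1}(\tau_j+o(1)),\qquad \tau_j=\int_{L_0}^{L_j}a^{n+1}dL .
\label{rates}
\end{equation}
Therefore $1,A_1,\dots,A_m$ are separated. This has a drastic consequence for unconstrained fits.

\medskip\noindent{\bf Theorem 1.} {\it Fix any $\alpha$ and any open interval $J$ with closure in $(0,y_1)$. For all continuous $G_1,\dots,G_m$ on $[y_1,y_2]$ and every $\epsilon>0$, there is a smooth $\varphi$ supported in $J$ with $|A_j*\varphi-G_j|<\epsilon$ on $[y_1,y_2]$ for all $j$.}

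\medskip\noindent{\it Proof.} Otherwise the Hahn--Banach theorem gives measures $w_j$ on $[y_1,y_2]$, not all zero, with
\[
\sum_j\int w_j(dy)\,A_j(y-z)=0\qquad\text{for } z\in J .
\]
Let $u_j$ be the image of $w_j$ under $y\mapsto y_2-y$, so that it is supported in $[0,y_2-y_1]$. Then $u_0=-\sum_jA_j*u_j$ vanishes on $y_2-J$, which lies to the right of these supports. By analyticity $u_0$ has compact support. Part (i), applied to $u_0+\sum_j A_j*u_j=0$, gives $u_j=0$ for all $j$, a contradiction.\hfill$\square$

\medskip
We may thus choose $\alpha$ and all the smooth inputs at will, and afterwards modify $T_3$ and $T_8$ in a narrow interval above $x_{\max}$ so as to fit \emph{any} $F_2^p$ and $F_2^n$. The modification leaves $\Sigma$, $g$ and $q-\bar q$ untouched, so the sum rules are preserved. A more flexible parametrization alone therefore cannot remove the bias: in the limit it removes the measurement.

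The situation is different for \emph{exact} agreement. We describe $F^p-F^n$ in $\mathcal W$ by
\begin{equation}
G_j=\nu_j\,A_j*T+\sum_{k=1}^K r_{jk}H_k(y),\qquad T=T_3/3 .
\label{ns}
\end{equation}
Each scale has its own unknown normalization $\nu_j\neq0$, common to proton and neutron. The functions $H_k$ and the numbers $r_{jk}$ are all unknown. This includes additive higher twists of arbitrary shape, also with logarithmic factors in $Q^2$.

\medskip\noindent{\bf Theorem 2.} {\it Suppose that two models of the form (\ref{ns}) agree in $\mathcal W$ at $m\ge2K+3$ scales. Then $\alpha=\alpha'$, unless $T$ and $T'$ both vanish for all $x>x_{\min}$.}

\medskip\noindent{\it Proof.} Assume $\alpha>\alpha'$, so that $a>a'$ at every scale. In $\mathcal W$ the vector $(\nu_jA_j*T-\nu_j'A_j'*T')_j$ takes values in a fixed subspace of $\mathbb R^m$ of dimension at most $2K$. By Gaussian elimination there are three linear forms $\ell_i$ which annihilate this subspace and whose last nonzero entries are at positions $j_1<j_2<j_3$. Put
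\[
B_i=\sum_j\ell_{ij}\nu_jA_j,\qquad B_i'=\sum_j\ell_{ij}\nu'_jA'_j,\qquad h_i=B_i*T-B_i'*T' .
\]
The $h_i$ vanish in $\mathcal W$. With $M_{ik}=B_kB_i'-B_iB_k'$ we have identically
\begin{equation}
M_{23}*h_1-M_{13}*h_2+M_{12}*h_3=0 .
\label{det}
\end{equation}
By (\ref{rates}), $B_i$ and $B_i'$ have the rates $t_i=\kappa_n\tau_{j_i}$ and $t_i'=\kappa_n\tau'_{j_i}$. For $i<k$ the inequality $a>a'$ gives $t_k-t_i>t_k'-t_i'>0$. The first product in $M_{ik}$ therefore dominates, and the three coefficients in (\ref{det}) have the rates
\[
t_3+t_2'>t_3+t_1'>t_2+t_1' .
\]
They are separated, so by (ii) all $h_i$ vanish for $y<y_2$. The same then holds for
\[
M_{12}*T=B_1'*h_2-B_2'*h_1,\qquad M_{12}*T'=B_1*h_2-B_2*h_1 ,
\]
and (iii) completes the proof.\hfill$\square$

\medskip
With both twist 4 and twist 6 free, seven values of $Q^2$ thus fix $\alpha_s$, wherever the cuts are placed.

Next we turn to the strange sea and the gluon, for which we use an interval of scales. Let $F$ refer to the proton, the neutron or their average, and write
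\begin{equation}
F=b*f+\sum_{k=1}^K H_k(y)/Q^{2k} .
\label{full}
\end{equation}

\noindent{\bf Theorem 3.} {\it Suppose that two models of the form (\ref{full}) agree for $y\in\mathcal W$ and $Q^2$ in an open interval, and that $f$ does not vanish identically for $x>x_{\min}$. Then $\alpha=\alpha'$ and, at a common input scale, $f=f'$ for all $x>x_{\min}$, including the unmeasured region.}

\medskip\noindent{\it Proof.} The operator $\mathcal D=\prod_{k=1}^K(\partial_L+k)$ removes the higher twists. Hence
\[
h=\mathcal Db*f-\mathcal Db'*f'
\]
vanishes in $\mathcal W$. Both couplings solve the same autonomous equation, so $a'(L)=a(L+\delta)$, where $\delta=0$ only if $\alpha=\alpha'$. In particular $a'=a-\beta_0\delta a^2+\dots$ is holomorphic at $a=0$. After smearing in $y$, $h$ is analytic in $a$. It therefore still vanishes in $\mathcal W$ for small $a>0$, and so does its continuation $h^{(r)}$ along $r$ turns around $a=0$.

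We first show that $h$ vanishes in the unmeasured region too. Near $a=0$,
\[
a\,dE/da=-\big(P^{(0)}/\beta_0+O(a)\big)E ,
\]
which is a regular singular point. One turn multiplies $E$ from the right by a matrix independent of $a$, with eigenvalues $\mu_i=\exp(-2\pi i\lambda_i/\beta_0)$, where the $\lambda_i(N)$ are the three eigenvalues of $P^{(0)}$ \cite{CL}. The same holds for $E'$. Both $c$ and $\partial_L=-\beta\partial_a$ are single valued, so the Cayley--Hamilton theorem gives
\begin{equation}
h^{(3)}-e_1*h^{(2)}+e_2*h^{(1)}-e_3*h=0 .
\label{CH}
\end{equation}
Here the $e_k$ are the elementary symmetric functions of the $\mu_i$. They belong to $\mathcal B$, because the entries of $\exp(-2\pi iP^{(0)}/\beta_0)$ do.

The residue of $P^{(0)}$ at $N=-1$ is the coefficient of $x^1$ in the LO splitting functions,
\[
\begin{pmatrix}8/3&0&0\\0&8/3&-12\\0&8/3&24\end{pmatrix},
\qquad\text{with eigenvalues}\quad \rho_1=\tfrac83,\quad \rho_{2,3}=\tfrac13\big(40\mp4\sqrt{46}\big).
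\]
Thus $0<\rho_1<\rho_2<\rho_3$. On the ray $N=-1+it$, $t\to0^+$, we have $\ln|\mu_i|=-2\pi\rho_i/(\beta_0t)+O(1)$. Consequently $e_k$ has the rate $-2\pi(\rho_1+\dots+\rho_k)/\beta_0$, and $1,e_1,e_2,e_3$ are separated. By (\ref{CH}) and (ii), $h=0$ for all $y<y_2$ and all small $a>0$.

It remains to separate the inputs. For real $N>1$ we have $P^{(0)}_{qg}P^{(0)}_{gq}>0$, so the two singlet eigenvalues lie strictly on either side of $P^{(0)}_{qq}=P^{(0)}_{\rm ns}$. The $\lambda_i$ and their differences are nonconstant analytic functions, as is seen at large $N$. We can therefore fix an $N$ at which no $\lambda_i$ is zero and no $(\lambda_i-\lambda_j)/\beta_0$ with $i\neq j$ is an integer.

Since $P^{(0)}_{qg}\ne0$, no eigenvector is annihilated by $c(N,0)$. By the Frobenius expansion, the components of $b$ then span the same space as three functions $\phi_i(a)=a^{-\lambda_i/\beta_0}(1+O(a))$. Those of $b'$ span the space of the $\phi_i(a')$, and
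\[
\phi_i(a')-\phi_i(a)=\lambda_i\delta\,a^{1-\lambda_i/\beta_0}(1+O(a)) .
\]
If $\delta\ne0$, this gives six different leading powers. The operator $\mathcal D$ only multiplies each leading term by $K!$. The six components of $\mathcal Db$ and $\mathcal Db'$ are thus linearly independent functions of $a$. Evaluated at six suitable small values of $a$, they form a matrix whose determinant $\Delta\in\mathcal B$ is nonzero. Cramer's rule gives $\Delta*f=0$ for $y<y_2$, and (iii) contradicts the hypothesis on $f$. Hence $\delta=0$. The same argument with three functions, applied to $f-f'$, gives $f=f'$ for $y<y_2$.\hfill$\square$

\medskip
For the isoscalar average $T=T_8/18$, and $s^+=(\Sigma-T_8)/3$. Inclusive isoscalar data therefore determine the strange input. The compensation observed in \cite{JD} can be very accurate, but it is never exact, whatever is done to the light sea, the gluon, $\alpha_s$ and the higher twists. Likewise, proton data alone resolve the correlation between $\alpha_s$ and the gluon.

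Theorem 1 shows that uniqueness by itself is of no use for data with errors. The missing ingredient is the positivity assumed in the dynamical approach, which enters through a standard compactness argument. Call an input \emph{admissible} if all its quark, antiquark and gluon distributions are nonnegative measures with total momentum at most 1. A \emph{bin} is an integral $\int wF\,dy$, or $\int wG_j\,dy$, at one of the available scales, with $w$ smooth and compactly supported in $\mathcal W$. We fix $Q_0$ and let $\alpha$ and the $\nu_j\ne0$ range over compact sets. No bound is imposed on the higher twists.

\medskip\noindent{\bf Theorem 4.} {\it In the setting of Theorem 2 or 3, let the true model have coupling $\alpha_*$ and an input which does not vanish identically for $x>x_{\min}$. For every $\eta>0$ there are finitely many bins and an $\epsilon>0$ such that every admissible model reproducing these bins within $\epsilon$ has $|\alpha-\alpha_*|<\eta$. In the setting of Theorem 3 the same holds for any prescribed smooth average of $T$, $\Sigma$ or $g$ with compact support in $(x_{\min},1]$.}

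\medskip\noindent{\it Proof.} Enumerate a countable family of bins with dense weights and, for Theorem 3, dense scales. If the claim fails, there is for each $r$ an admissible model which reproduces the first $r$ bins within $1/r$ but violates the conclusion.

Admissibility bounds the total variation of every input on $[0,y_2]$ by $2e^{2y_2}$. Along a subsequence, $\alpha$ and the $\nu_j$ converge, and the inputs converge weakly on $[0,y_2]$. The leading-twist part of a bin is the integral of the input against a continuous function, which depends continuously on $\alpha$ in the uniform norm. These parts therefore converge to those of the limiting model.

The correction terms must then converge as well, bin by bin. They keep their form in the limit. In (\ref{ns}) this form means that the matrix of their bins, indexed by weights and scales, has rank at most $K$. In (\ref{full}) it means that their $Q^2$ dependence lies in the span of the $Q^{-2k}$. Both conditions are closed. The limiting model thus agrees exactly with the true one in $\mathcal W$ while violating the conclusion, contrary to Theorem 2 or 3.\hfill$\square$

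\medskip
Positive fits which describe increasingly precise data must therefore approach the same $\alpha_s$, whatever their input scales, parametrizations and cuts.

The convergence cannot be linear in the data error. To see this, take (\ref{ns}) with $\nu_j=1$, no corrections, and smooth, strictly positive true inputs. For any $\zeta>0$, Theorem 1 provides a $\varphi$ with $|A_j*\varphi+\partial_\alpha A_j*T|<\zeta$ in $\mathcal W$. For small $t>0$ the model $(\alpha_*+t,\,T+t\varphi)$ is admissible, and it differs from the data by at most $\zeta t+O(t^2)$. The ratio of the allowed shift in $\alpha_s$ to the data error is thus unbounded as the error tends to zero. Linear error propagation within a fixed ansatz cannot cover all positive inputs.

At finite accuracy, however, positivity gives explicit bounds. We derive them for $F=(F_2^p-F_2^n)/x$ at LO and leading twist, assuming only that $F\ge0$ above $x_c\equiv x_{\max}$. The evolution equation reads $\dot F\equiv\partial_LF=2C_Fa\,(V+U)$, with
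\begin{align*}
V(x)&=F(x)\Big[\frac32+2\ln\frac{x_c-x}{x}\Big]+\int_x^{x_c}\!dz\Big[k(x,z)F(z)-\frac{2F(x)}{z-x}\Big],\\
U(x)&=\int_{x_c}^1\!dz\,k(x,z)F(z),\qquad k(x,z)=\frac{z^2+x^2}{z^2(z-x)} .
\end{align*}
Here $V$ is measured and $U$ is not. For $x<\bar x<x_c$, the ratio
\[
\frac{k(x,z)}{k(\bar x,z)}=\frac{z^2+x^2}{z^2+\bar x^2}\cdot\frac{z-\bar x}{z-x}
\]
increases with $z$. Let $r_-$ and $r_+$ be its values at $z=x_c$ and $z=1$. As in the Markov moment problem \cite{KN}, positivity gives $r_-U(\bar x)\le U(x)\le r_+U(\bar x)$. Eliminating $U$ we obtain, whenever both denominators are negative,
\begin{equation}
\frac{\dot F(x)-r_-\dot F(\bar x)}{V(x)-r_-V(\bar x)}\;\le\;2C_F\,a(Q^2)\;\le\;\frac{\dot F(x)-r_+\dot F(\bar x)}{V(x)-r_+V(\bar x)} .
\label{bracket}
\end{equation}
These bounds contain only measured quantities and are independent of the overall normalization.

As an illustration take $F=(1-x)^3$, $x_c=\frac34$, $x=\frac14$ and $\bar x=\frac12$, so that $r_-=\frac5{13}$ and $r_+=\frac{17}{30}$. The integrals are elementary:
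\[
V(x)=-0.35908,\quad V(\bar x)=-0.32472,\quad U(x)=0.001962,\quad U(\bar x)=0.004628 .
\]
The two bounds in (\ref{bracket}) are then $0.9992$ and $1.0038$ times the true value. For $\alpha_s(Q^2)=0.2$ and $\alpha_s(M_Z^2)=0.118$, one-loop running turns this into an interval of total width $0.0003$ at $M_Z$. The interval covers \emph{every} nonnegative continuation beyond the cut. It refers to ideal nonsinglet data, and is not directly comparable with the errors of global fits.

In summary, the dependence on the parametrization, the strange input, the normalizations and the cuts, which \cite{JD} and later analyses estimated from particular fits, has been treated for arbitrary inputs. A small kinematic region determines $\alpha_s$, the gluon and the strange sea uniquely, even with free higher twists. The determination is stable for positive inputs and completely unstable for unconstrained ones. We have not obtained a new value of $\alpha_s$, and apart from (\ref{bracket}) the stability result gives no numerical error estimate. Heavy-quark, target-mass and nuclear corrections are not covered, and their inclusion remains open.

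{\raggedright
\begin{footnotesize}
\begin{thebibliography}{99}
\bibitem{GRV} M.~Gl\"uck, E.~Reya and A.~Vogt, Z. Phys. C67 (1995) 433; Eur. Phys. J. C5 (1998) 461.
\bibitem{JD} P.~Jimenez-Delgado, arXiv:1206.3979.
\bibitem{role} P.~Jimenez-Delgado, arXiv:1206.4262.
\bibitem{JR14} P.~Jimenez-Delgado and E.~Reya, Phys. Rev. D89 (2014) 074049.
\bibitem{CT25} A.~Ablat {\it et al.}, arXiv:2512.23792.
\bibitem{NNPDF} R.~D.~Ball {\it et al.}, arXiv:2602.24005.
\bibitem{trunc} S.~Forte and L.~Magnea, hep-ph/9812479; S.~Forte, J.~I.~Latorre, L.~Magnea and A.~Piccione, hep-ph/0205286.
\bibitem{direct} M.~M.~Block, L.~Durand and D.~W.~McKay, Phys. Rev. D77 (2008) 094003; G.~R.~Boroun, L.~Durand and P.~Ha, arXiv:2605.08940.
\bibitem{Han} H.~H\"anninen, arXiv:2609.11896.
\bibitem{Runge} S.~Dipierro, O.~Savin and E.~Valdinoci, J. Eur. Math. Soc. 19 (2017) 957; T.~Ghosh, M.~Salo and G.~Uhlmann, Anal. PDE 13 (2020) 455; A.~R\"uland and M.~Salo, arXiv:1708.06300.
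\bibitem{ent} A.~Feizmohammadi, K.~Krupchyk and G.~Uhlmann, arXiv:2407.16866; A.~Feizmohammadi and Y.-H.~Lin, arXiv:2412.13118.
\bibitem{MVV} S.~Moch, J.~A.~M.~Vermaseren and A.~Vogt, Nucl. Phys. B688 (2004) 101; B691 (2004) 129; B724 (2005) 3.
\bibitem{Blu} J.~Bl\"umlein, Comput. Phys. Commun. 180 (2009) 2218.
\bibitem{DL} R.~Kirschner and L.~N.~Lipatov, Nucl. Phys. B213 (1983) 122; J.~Davies, C.-H.~Kom, S.~Moch and A.~Vogt, arXiv:2202.10362, Eqs.~(3.1)--(3.3).
\bibitem{Hor} L.~H\"ormander, {\it The Analysis of Linear Partial Differential Operators I}, Springer, Sec.~4.3.
\bibitem{CL} E.~A.~Coddington and N.~Levinson, {\it Theory of Ordinary Differential Equations}, McGraw-Hill (1955), Ch.~4.
\bibitem{KN} M.~G.~Krein and A.~A.~Nudelman, {\it The Markov Moment Problem and Extremal Problems}, AMS (1977).
\end{thebibliography}
\end{footnotesize}
}
\end{document}
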